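# Exact extraction of the twist and of the tilt history in non-central heavy-ion collisions from out-of-plane HBT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport calculations predict that the tilt of the pion source in non-central collisions depends on the scale at which it is probed. This twist has so far been related to Hanbury-Brown Twiss (HBT) correlations only qualitatively. We derive an exact relation for identical nuclei. For midrapidity pairs emitted perpendicular to the reaction plane, the exchange amplitude in the side-long plane is real at every pair momentum, whatever the flow, opacity or emission duration. Explicit integrals of this amplitude give a sequence of tilt angles that converges to the spatial twist profile and never overestimates the total twist. We bound the errors caused by a finite momentum range and show that the identification $r\sim1/q$ cannot be made exact by rescaling. If the source is elliptical at each instant, with an arbitrary and unknown radial profile, two families of sum rules hold. For an expanding, monotonically rotating source they determine tilt, ellipticity and area as functions of the fraction of pions already emitted.

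## 1. Introduction

Heavy-ion collisions give laboratory access to hot and dense strongly interacting matter. The fireball is too small and too short-lived to be observed directly, so its geometry has to be inferred from the momenta of the emitted particles. The main tool for this is HBT interferometry [1, 2]. Measured relative to the reaction plane, it shows that the pion source is tilted away from the beam axis [3]. The tilt has been observed by E895 [4] and HADES [5], its dependence on the pair momentum has been studied in transport calculations [6], and it has recently been linked to global hyperon polarization [7].

The standard tilt formula assumes a Gaussian source without flow. Mount et al. [8] estimated its uncertainty in the UrQMD model at about 35% and noted that the result depends on the fit range. Graef, Lisa and Bleicher [9] parametrized this scale dependence, the twist, and traced it to a tilt that changes during the emission. They proposed to measure it by Gaussian fits in shells of relative momentum $q$, and found qualitative agreement with the coordinate-space result after setting $r\sim1/q$.

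To our knowledge this measurement has not been made quantitative since. Source imaging [10, 11] needs no Gaussian ansatz, but it returns the distribution of pair separations, which is the autocorrelation of the source. Three-dimensional Lévy fits [12, 13] allow non-Gaussian tails, but they have the same orientation at all scales by construction.

In this paper we replace the qualitative correspondence by exact statements. Section 2 defines the twist without a model and introduces smoothed tilt angles that bound it from below. Section 3 expresses these angles through the correlation function, gives their errors and compares them with the shell analysis. Section 4 reconstructs the tilt as a function of the emitted fraction. All results are analytic; no simulation or data analysis is reported.

## 2. Analysis of the freeze out distribution of out-of-plane pions

We work in the centre-of-mass frame of two identical nuclei, with the beam along $z$ and the impact parameter along $x$. Let $S$ be the event-averaged emission function. A rotation by $180^\circ$ about the $y$ axis exchanges the nuclei, so

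$$S(t,x,y,z;K_x,K_y,K_z)=S(t,-x,y,-z;-K_x,K_y,-K_z).\tag{1}$$

This is the product of the two symmetries discussed by Heinz et al. [14]. It leaves the out-of-plane momentum $\mathbf K=(0,K_T,0)$ unchanged. For this momentum we define the time-integrated projection onto the reaction plane,

$$f(\mathbf r)=\frac{\int dt\,dy\;S}{\int d^4x\;S},\qquad \mathbf r=(x,z).\tag{2}$$

By Eq. (1), $f(-\mathbf r)=f(\mathbf r)$. We take $f$ to be bounded and continuous and suppress its dependence on $K_T$. In the absence of position-momentum correlations, $f$ is the projected freeze out distribution of all pions.

Write $z+ix=re^{i\vartheta}$. The tilt $\theta(r)$ of the ring of radius $r$ is half the phase of its quadrupole moment,

$$f_2(r)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,e^{2i\vartheta}f=A(r)\,e^{2i\theta(r)}.\tag{3}$$

We assume $A(r)>0$ for $r>0$ and choose $\theta$ continuous. The *total twist* $V[\theta]$ is the total variation of $\theta$ on $0<r<\infty$.

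This definition reproduces the one in Ref. [9]. With $r$ the radius in the reaction plane, the twisted Gaussian used there projects to

$$f\propto\exp\Big[-\frac{r^2}{2\sigma^2}+br^2\cos2\big(\vartheta-\theta_S(r)\big)\Big],\qquad \theta_S(r)=\theta_0+\theta_{\rm Mag}\,e^{-r^2/2\sigma_{\rm tw}^2},\tag{4}$$

where $\sigma^{-2}=(\sigma_{x'}^{-2}+\sigma_{z'}^{-2})/2$ and $b=(\sigma_{x'}^{-2}-\sigma_{z'}^{-2})/4>0$. Hence $f_2\propto e^{-r^2/2\sigma^2}I_1(br^2)e^{2i\theta_S(r)}$, and $\theta=\theta_S$ exactly.

A finite momentum range cannot resolve an infinitely thin ring. For $n=0,1,2,\dots$ we therefore define

$$P_n(R)=\frac{p^{n+2}}{(n+1)!}\int_0^\infty dv\;v^{n+1}e^{-pv}f_2(\sqrt v),\qquad p=\frac{n+2}{R^2},\qquad \Theta_n(R)=\tfrac12\arg P_n(R).\tag{5}$$

The weight is a probability density in $v=r^2$ with mean $R^2$ and variance $R^4/(n+2)$. For $R\to\infty$, $\Theta_0$ tends to the usual second-moment tilt $\frac12\arg\langle(z+ix)^2\rangle$ whenever that is defined. Similar Gaussian-weighted moments are used to measure galaxy shapes [15], and Eq. (5) is a form of the Post–Widder inversion of the Laplace transform [16].

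**Result 1.**

(a) *For every $R>0$, $\Theta_n(R)\to\theta(R)$ modulo $\pi$ as $n\to\infty$. If $|d^2f_2(\sqrt v)/dv^2|\le B$, then $|P_n(R)-f_2(R)|\le BR^4/[2(n+2)]$.*

(b) *On any interval of $R$ where $P_n\neq0$, the total variation of $\Theta_n$ is at most $V[\theta]$.*

(c) *Let $\theta$ stay in a closed interval $\mathcal I$ shorter than $90^\circ$. Then $P_n$ has no zeros, $\Theta_n$ stays in $\mathcal I$, and*

$$V[\Theta_0]\le V[\Theta_1]\le V[\Theta_2]\le\dots\;\longrightarrow\;V[\theta].\tag{6}$$

*If $\theta$ is also monotonic, every $\Theta_n$ is monotonic in the same direction.*

*Proof.* The weight in Eq. (5) concentrates at $v=R^2$, and $f_2$ is bounded and continuous. This gives the convergence in (a). The rate follows from Taylor's formula about $v=R^2$, whose linear term averages to zero.

For (b) we may assume $V[\theta]<\infty$. For a continuous angle $\gamma$, let $N_\gamma(\alpha)$ count the points where $\gamma=\alpha$ modulo $\pi/2$. Banach's theorem [17] states that the total variation of a continuous function is the integral of the number of its level crossings, so

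$$V[\gamma]=\int_0^{\pi/2}N_\gamma(\alpha)\,d\alpha.\tag{7}$$

Fix an $\alpha$ with $N_\theta(\alpha)<\infty$, which holds for almost all $\alpha$, and set

$$h_n(p)=\int_0^\infty dv\;e^{-pv}\,v^{n+1}A(\sqrt v)\,\sin\big(2\theta(\sqrt v)-2\alpha\big).\tag{8}$$

This is a positive multiple of ${\rm Im}(e^{-2i\alpha}P_n)$. Where $P_n\ne0$, its zeros are exactly the points counted by $N_{\Theta_n}(\alpha)$. The integrand changes sign at most $N_\theta(\alpha)$ times.

We now use Laguerre's rule of signs [18]: the Laplace transform $h$ of a function $g\not\equiv0$ with $k$ sign changes has at most $k$ zeros. For $k=0$ this is clear. Otherwise let $g$ change sign at $v_0$. The derivative of $e^{pv_0}h(p)$ is $e^{pv_0}$ times the transform of $(v_0-v)g$, which has $k-1$ sign changes. Rolle's theorem completes the induction. Thus $N_{\Theta_n}(\alpha)\le N_\theta(\alpha)$, and Eq. (7) gives (b).

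In case (c), $f_2$ lies in a convex sector of opening angle less than $\pi$. Its positive average $P_n$ is therefore nonzero and lies in the same sector. Next, $h_{n+1}=-dh_n/dp$ and $h_n(\infty)=0$. By Rolle's theorem $h_{n+1}$ has at least as many zeros as $h_n$, so Eq. (7) gives $V[\Theta_n]\le V[\Theta_{n+1}]$. Total variation is lower semicontinuous under pointwise convergence, so (a) and (b) give the limit in Eq. (6).

Finally let $R'>R$, so that $p'<p$, and put $\rho(v)=v^{n+1}A(\sqrt v)$. Symmetrizing in $v$ and $v'$ shows that ${\rm Im}[P_n(R')\overline{P_n(R)}]$ is a positive multiple of

$$\iint dv\,dv'\,\rho(v)\rho(v')\,e^{-p(v+v')}\big[e^{(p-p')v}-e^{(p-p')v'}\big]\sin2\big[\theta(\sqrt v)-\theta(\sqrt{v'})\big].$$

The integrand is nonnegative if $\theta$ increases and nonpositive if it decreases. This proves the last claim. ∎

Smoothing can thus hide part of the twist, but it cannot create any. In particular, the non-Gaussian radial profile of an untwisted source cannot produce a spurious signal.

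## 3. Twist from azimuthally sensitive HBT

We start from the standard expression [2]

$$C(\mathbf q,\mathbf K)=1+\lambda\,\big|\big\langle e^{i\mathbf q\cdot(\mathbf x-\boldsymbol\beta t)}\big\rangle\big|^2,\tag{9}$$

where $\boldsymbol\beta$ is the pair velocity and the average is taken with $S$ at momentum $\mathbf K$. As usual, Eq. (9) presupposes chaotic emission and the smoothness approximation. It also presupposes that final-state interactions have been removed, that $\lambda>0$ is independent of $\mathbf q$, and that event-by-event fluctuations of the source can be neglected. Corrections for event-plane resolution and angular binning are given in Ref. [14].

In general Eq. (9) discards a phase and mixes space with time. Both problems disappear for $\mathbf K=(0,K_T,0)$ and $q_y=0$, that is, in the side-long plane of out-of-plane pairs. In this plane we write $q_z+iq_x=qe^{i\psi}$ and

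$$F(\mathbf q)=\int d^2r\,f(\mathbf r)\cos(\mathbf q\cdot\mathbf r),\qquad F_{2k}(q)=\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{2ik\psi}F(\mathbf q).\tag{10}$$

**Result 2.** *For every $K_T$ and every emission function obeying Eq. (1), $C=1+\lambda F^2$ in this plane. On the connected region around $\mathbf q=0$ where $C>1$,*

$$F=+\sqrt{(C-1)/\lambda}.\tag{11}$$

*If $\int d^2r\,f\,e^{\kappa r}<\infty$ for some $\kappa>0$, the side-long correlation function determines $F$ everywhere, and hence determines $f$ and $\theta(r)$ uniquely. With or without this condition,*

$$P_n(R)=-\frac1{2\pi}\int_0^\infty q\,dq\;F_2(q)\,W_n(qR),\qquad W_n(qR)=\frac{w\,e^{-w}L_n^{(2)}(w)}{n+1},\qquad w=\frac{q^2R^2}{4(n+2)},\tag{12}$$

*where $L_n^{(2)}$ is the generalized Laguerre polynomial.*

*Proof.* We have $\mathbf q\cdot\boldsymbol\beta=0$ and $q_y=0$, so the exponent in Eq. (9) contains neither $t$ nor $y$. The average is then the Fourier transform of $f$. It is real because $f$ is even, as for a centrosymmetric crystal. Since $F$ is continuous and $F(0)=1$, we obtain $\lambda=C(0)-1$ and Eq. (11).

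Under the moment condition $F$ is real analytic on the plane. It is therefore fixed by its values near $\mathbf q=0$. In practice this means that $F$ changes sign along a ray exactly where $C-1$ has a zero of order $2,6,10,\dots$.

The Fourier transform of $(z+ix)^2e^{-pr^2}$ is $-\frac{\pi}{4p^3}(q_z+iq_x)^2e^{-q^2/4p}$. Parseval's identity and the angular integrations give

$$\int_0^\infty dv\;v\,e^{-pv}f_2(\sqrt v)=-\frac1{8\pi}\int_0^\infty dq\;q^3F_2(q)\;p^{-3}e^{-q^2/4p}.\tag{13}$$

With $w=q^2/4p$, the generating function $(1-\xi)^{-3}e^{-w\xi/(1-\xi)}=\sum_nL_n^{(2)}(w)\xi^n$, used with $p\to p(1-\xi)$, yields

$$(-\partial_p)^n\big[p^{-3}e^{-q^2/4p}\big]=n!\;p^{-n-3}e^{-w}L_n^{(2)}(w).$$

Apply $(-\partial_p)^n$ to Eq. (13), which is allowed because $|F|\le1$, and multiply by $p^{n+2}/(n+1)!$. This gives Eq. (12). ∎

The lowest member of the sequence has the simple form

$$\Theta_0(R)=\tfrac12\arg\Big[-\int d^2q\;(q_z+iq_x)^2\,e^{-q^2R^2/8}\,F(\mathbf q)\Big].\tag{14}$$

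No fit is needed. The value of $\lambda$ only rescales $F$, so it drops out of every $\Theta_n$.

Errors are easy to control because Eq. (12) is linear in $F$. Suppose that the amplitude $\tilde F$ used in an analysis satisfies $|\tilde F-F|\le\delta(q)$. Where the sign of $F$ is not resolved, one may set $\tilde F=0$ and take for $\delta$ an upper limit on $\sqrt{(C-1)/\lambda}$. Then

$$|\tilde P_n-P_n|\le\Delta_n=\frac1{2\pi}\int_0^\infty q\,dq\;\delta(q)\,|W_n(qR)|.$$

If $\Delta_n<|\tilde P_n|$, the true $P_n$ lies in a disc around $\tilde P_n$ that excludes the origin. Hence, modulo $\pi$,

$$|\tilde\Theta_n-\Theta_n|\le e_n(R)=\tfrac12\arcsin\big(\Delta_n/|\tilde P_n|\big).\tag{15}$$

For example, if $\delta=\delta_1$ for $q<Q$ and $\delta=\delta_2$ for $q>Q$, then

$$\Delta_0\le\frac{2}{\pi R^2}\Big[\delta_1+\delta_2\,(1+U)\,e^{-U}\Big],\qquad U=\frac{Q^2R^2}{8}.$$

When $\Delta_n<|\tilde P_n|$ throughout $[R_1,R_2]$, Result 1(b) gives a lower bound that assumes no source shape:

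$$V[\theta]\;\ge\;|\tilde\Theta_n(R_1)-\tilde\Theta_n(R_2)|-e_n(R_1)-e_n(R_2).\tag{16}$$

We now compare this with a shell analysis. We idealize the latter by $\Theta_{\rm shell}(q)=\frac12\arg[-C_2(q)]$, where $C_2$ is the quadrupole harmonic of $C$, defined as in Eq. (10). For an untwisted Gaussian this is the correct tilt at every $q$.

Consider the model (4) at fixed $q$, in the limit $b\to0$ and to first order in $\theta_{\rm Mag}$. Then

$$f_2\propto r^2e^{2i\theta_0}\big[e^{-r^2/2\sigma^2}+2i\theta_{\rm Mag}\,e^{-r^2/2\sigma_1^2}\big],\qquad \sigma_1^{-2}=\sigma^{-2}+\sigma_{\rm tw}^{-2}.$$

In this limit $C_2=2\lambda F_0F_2$ with $F_0>0$. Using $F_2=-2\pi\int r\,dr\,J_2(qr)f_2$ and $\int_0^\infty dr\,r^3J_2(qr)e^{-r^2/2\sigma^2}=q^2\sigma^6e^{-q^2\sigma^2/2}$, we find

$$\Theta_{\rm shell}(q)=\theta_0+\theta_{\rm Mag}\,e^{(q^2-q_*^2)(\sigma^2-\sigma_1^2)/2},\qquad q_*^2=\frac{6\ln(\sigma^2/\sigma_1^2)}{\sigma^2-\sigma_1^2}.\tag{17}$$

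For $q<q_*$ this equals $\theta_S(r)$ at

$$r^2=\sigma_{\rm tw}^2\,(\sigma^2-\sigma_1^2)\,(q_*^2-q^2).$$

The radius falls with $q$, in line with the trend seen in Ref. [9], but the curve is an ellipse and not a hyperbola $r=c/q$. For $q>q_*$ the shell angle overshoots the central tilt $\theta_0+\theta_{\rm Mag}$ and matches no radius at all. No choice of $c$ can therefore make the identification exact. In the same approximation, Eq. (5) gives

$$\Theta_n(R)=\theta_0+\theta_{\rm Mag}\Big[1+\frac{1}{\sigma_{\rm tw}^2\,(2p+\sigma^{-2})}\Big]^{-(n+3)},\tag{18}$$

which stays within the range of $\theta_S$ and tends to $\theta_S(R)$.

Result 2 concerns pions of a fixed momentum, and this restriction cannot be dropped. Equation (9) is known to be insensitive to momentum-dependent displacements of the source [2], and such displacements can twist the momentum-integrated distribution.

To see this, take $S=N(\mathbf K)\,\delta(t)\,G(\mathbf x-j(K_x)\,\mathbf a)$. Here $N$ is isotropic, $j\not\equiv0$ is bounded and odd, and $\mathbf a$ lies in the reaction plane. The Gaussian $G$ is centred and untilted, with $\sigma_z>\sigma_x$. Neither the spectrum nor $C$ depends on $\mathbf a$.

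The momentum-integrated projection is the projection of $G$ times a positive average of $\cosh[\,j\,(a_xx/\sigma_x^2+a_zz/\sigma_z^2)]$. If $a_xa_z\ne0$, its Hessian at the origin has a nonzero $xz$ element, so the central tilt is nonzero. At large $r$ the extra factor grows at most exponentially, so $G$ dominates and the tilt tends to zero. The same data thus belong to a twisted and to an untwisted momentum-integrated distribution.

## 4. Tilt history from the correlation function

The observed shape is an average over the emission history [9, 19]. We now ask whether this average can be undone. Let $u\in[0,1]$ be the fraction of the out-of-plane pions emitted before a given time, and write $f=\int_0^1du\,f_u$ with normalized time slices $f_u$.

In this section only, we assume that each slice has elliptical contours,

$$f_u(\mathbf r)=g_u(\mathbf r^TM_u^{-1}\mathbf r),\qquad M_u>0,\qquad\det M_u=1.\tag{19}$$

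The profile $g_u$ is unknown and may change with time. We describe a slice by its tilt $\chi(u)$, by the ratio of its semi-axes $\sigma_{z'}\ge\sigma_{x'}$, and by its effective area:

$$\zeta(u)=\epsilon(u)\,e^{2i\chi(u)},\qquad \epsilon=\frac{\sigma_{z'}-\sigma_{x'}}{\sigma_{z'}+\sigma_{x'}},\qquad \mathcal A(u)=\frac1{f_u(0)}.\tag{20}$$

We take $\zeta$ and $\mathcal A>0$ to be continuous on $[0,1]$, with $\epsilon<1$.

If the profiles decrease outwards, each slice contributes to $f_2(r)$ a nonnegative multiple of $e^{2i\chi(u)}$. When $\chi$ stays in an interval shorter than $90^\circ$, $\theta(r)$ and all $\Theta_n(R)$ then lie in that interval. The spread of the measured angles is thus already a lower bound on the angle through which the source has turned.

The Fourier transform of a slice has the form $\varphi_u(q\,a_u(\psi))$, with

$$a_u^2(\psi)=\frac{1+\epsilon}{1-\epsilon}\cos^2(\psi-\chi)+\frac{1-\epsilon}{1+\epsilon}\sin^2(\psi-\chi)=\frac{|e^{2i\psi}+\zeta|^2}{1-|\zeta|^2}.\tag{21}$$

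To justify exchanging integrals we require

$$|\varphi_u(q)|\le D(1+q)^{-2-\eta},\qquad|1-\varphi_u(q)|\le Dq^\eta$$

for some constants $D,\eta>0$ independent of $u$. Gaussian and Lévy profiles with continuously varying parameters satisfy these bounds.

**Result 3.** *Under these assumptions,*

$$m_k\equiv(-1)^k\,2k\int_0^\infty\frac{dq}{q}\,F_{2k}(q)=\int_0^1du\;\zeta(u)^k\qquad(k\ge1),\tag{22}$$

$$\tilde m_k\equiv\frac{(-1)^k}{2\pi}\int_0^\infty q\,dq\;F_{2k}(q)=\int_0^1du\;\frac{\zeta(u)^k}{\mathcal A(u)}\qquad(k\ge0).\tag{23}$$

*Fix an interval $\mathcal J$ shorter than $180^\circ$. Call a history admissible if $\epsilon>0$, $\chi$ is strictly monotonic with values in $\mathcal J$, and $\mathcal A(0)<\mathcal A(1)$. Two admissible histories with the same $F$ have the same $\chi(u)$, $\epsilon(u)$ and $\mathcal A(u)$ for all $u$. The same holds if admissibility requires $\epsilon$, instead of $\chi$, to be strictly monotonic.*

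*Proof.* For $k\ge1$ we may subtract the isotropic function $\varphi_u(q)$ from each slice without changing $F_{2k}$. Frullani's integral and Fourier inversion at the origin give

$$\int_0^\infty\frac{dq}q\big[\varphi_u(qa_u)-\varphi_u(q)\big]=-\ln a_u,\qquad \frac1{2\pi}\int_0^\infty q\,dq\;\varphi_u(qa_u)=\frac{1}{\mathcal A(u)\,a_u^2}.$$

By Eq. (21), $\ln a_u$ equals ${\rm Re}\ln(1+\zeta e^{-2i\psi})$ up to a constant, and $a_u^{-2}$ is the Poisson kernel at the point $-\zeta$. Their harmonics are

$$\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{2ik\psi}\ln a_u=-\frac{(-\zeta)^k}{2k},\qquad \int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{2ik\psi}a_u^{-2}=(-\zeta)^k.$$

Integration over $u$ yields Eqs. (22) and (23). For a single slice, Eq. (22) expresses the known fact that the doubled polar angle of an elliptical distribution follows a wrapped Cauchy law [20].

For uniqueness we use the Walsh–Lebesgue theorem [21]: if $X\subset\mathbb C$ is compact with connected complement, every real continuous function on $\partial X$ is a uniform limit of real parts of polynomials.

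Let $\Gamma$ and $\Gamma'$ be the paths traced by $\zeta$ and $\zeta'$ for two admissible histories. Let $\Omega$ be the unbounded component of the complement of $\Gamma\cup\Gamma'$. Since $2\mathcal J$ is shorter than $2\pi$ and $\epsilon>0$, some closed ray $L$ from the origin misses both paths.

If the tilts are strictly monotonic, every ray from the origin meets $\Gamma\cup\Gamma'$ in at most two points. The outer point can be reached from infinity along that ray. The inner one can be reached along $L$ and through the origin. If instead the ellipticities are strictly monotonic, every circle about the origin meets $\Gamma\cup\Gamma'$ in at most two points, and each can be reached from $L$ along the circle. In both cases $\Gamma\cup\Gamma'\subset\partial X$ for $X=\mathbb C\setminus\Omega$.

Let $\mu$ and $\mu'$ be the images of $du$ under $\zeta$ and $\zeta'$. Both have unit mass, so by Eq. (22) the real measure $\mu-\mu'$ annihilates all polynomials in $\zeta$. It is carried by $\partial X$, and the Walsh–Lebesgue theorem gives $\mu=\mu'$. Their supports agree, so $\Gamma=\Gamma'$.

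Both parametrizations are injective. Hence $(\zeta')^{-1}\circ\zeta$ is a length-preserving homeomorphism of $[0,1]$, which must be $u\mapsto u$ or $u\mapsto1-u$. Applying the same argument to Eq. (23) shows that the two histories assign the same area to each point of the path. The condition $\mathcal A(0)<\mathcal A(1)$ then excludes $u\mapsto1-u$. ∎

Restrictions of this kind are necessary. Reversing the history leaves $f$ unchanged, so the arrow of time has to be supplied, here by the expansion. A fixed ellipse that turns uniformly through $180^\circ$ gives the same $f$ as a suitable round source that does not turn.

The sense of rotation already follows from the quadrupole harmonic. Symmetrizing the double integral for $\tilde m_1\overline{m_1}$ gives

$${\rm Im}(\tilde m_1\overline{m_1})=\frac12\iint du\,du'\;\epsilon(u)\epsilon(u')\Big[\frac1{\mathcal A(u)}-\frac1{\mathcal A(u')}\Big]\sin2\big[\chi(u)-\chi(u')\big].\tag{24}$$

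Suppose that $\epsilon>0$, that the area grows strictly, and that $\chi$ is monotonic with a range below $90^\circ$. Then the integrand has one sign. The left side is positive if the tilt decreases with time, negative if it increases, and zero only if it is constant. This test requires neither the profiles nor $\lambda$.

## 5. Summary and discussion

Within the standard expression (9), the twist of the pion source is exactly measurable. Out-of-plane pairs in the side-long plane give the real Fourier transform of their time-integrated emission region, at any transverse momentum and for any flow. The angles $\Theta_n(R)$ of Eq. (12) converge to the twist profile and bound the total twist from below, with the explicit error (15). They replace the correspondence $r\sim1/q$, which fails in its idealized form even for the twisted Gaussian. The twist obtained is that of pions with the selected momentum. The twist of the momentum-integrated distribution is not fixed by Eq. (9) without further assumptions.

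For elliptical time slices, the sum rules (22) and (23) undo the time integration. They determine the tilt, ellipticity and area of an expanding, monotonically rotating source at each stage of the emission, whatever its radial profile.

Several limitations remain. The history is obtained as a function of the emitted fraction and not of clock time. Its reconstruction is a uniqueness statement without a stability estimate, and since $m_k$ falls at least like $(\max\epsilon)^k$, only low orders are likely to be accessible. Elliptical slices are an idealization that spectator shadowing may violate. We have also not estimated the event statistics needed for the selection $q_y\approx0$. Equations (14), (16) and (24) need only the quadrupole harmonic and are the natural first quantities to evaluate in transport models and in data.
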